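\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\cstar}{$\mathrm{C}^*$}
\newcommand{\IK}{\mathbb{K}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ad}{\operatorname{Ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\eins}{\mathbf{1}}
\newcommand{\red}{\mathsf{r}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ueo}{\approx_{\mathrm{u}}}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\title[Rigidity and duality for Rokhlin actions]{Short proofs of rigidity and duality for Rokhlin actions of compact quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

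\begin{document}

\begin{abstract}
Barlak, Szab\'o and Voigt proved that two actions of a coexact compact quantum group on a separable \cstar-algebra, both with the spatial Rokhlin property, are approximately unitarily equivalent exactly when they are conjugate by an approximately inner automorphism. We derive this from one averaging lemma and a recursion for two real numbers.

We also give short proofs of their other two principal results: the permanence theorem for fixed point algebras and crossed products, and the duality with spatial approximate representability. The required splittings are given by explicit formulas.
\end{abstract}

\maketitle

\tableofcontents

\setcounter{section}{-1}

\section{Introduction}

\noindent
Izumi's work \cite{Izumi} on finite group actions with the Rokhlin property has been extended in several stages: to compact groups by Hirshberg-Winter \cite{HW} and Gardella \cite{Gardella}, to non-unital \cstar-algebras by Nawata \cite{Nawata} and Gardella-Santiago \cite{GS}, and to finite quantum groups by Kodaka-Teruya \cite{KT}. Building on the sequentially split $*$-homomorphisms of \cite{BS}, Barlak-Szab\'o-Voigt \cite{BSV} brought these cases together under the spatial Rokhlin property for coexact compact quantum groups.

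Their theory has three principal results. Permanence \cite[Theorem 4.6]{BSV} says that the fixed point algebra and the crossed product of a Rokhlin action inherit regularity properties from the coefficient algebra. Duality \cite[Theorem 4.12]{BSV} says that passing to the dual action exchanges the spatial Rokhlin property with spatial approximate representability. Rigidity \cite[Theorem 5.10]{BSV}, the classification theorem, says that approximately unitarily equivalent Rokhlin actions are conjugate by an approximately inner automorphism. Gardella-Kalantar-Lupini \cite{GKL} later removed the coexactness assumption from the permanence and rigidity results using model theory. Anshu-Lee \cite{AL} have obtained a duality theorem for saturated actions of finite quantum groups, under simplicity assumptions, from the basic construction.

This paper gives simpler proofs of all three theorems in the generality of \cite{BSV}. Our main concern is rigidity. Following \cite{GS}, the proof in \cite{BSV} has three parts: an existence theorem for equivariant $*$-homomorphisms, obtained by a one-sided intertwining; a uniqueness theorem up to unitaries in the fixed point algebra; and an equivariant Elliott intertwining. Existence and uniqueness theorems are also the route taken in \cite{GKL} and in the recent work of Gir\'on Pacheco-Szab\'o \cite{GPS} on anomalous actions. We need none of these three parts. To an inner automorphism we attach two numbers $p$ and $q$, measuring the failure of equivariance for the automorphism and for its inverse. Up to an arbitrarily small error, averaging with one of the Rokhlin actions sends $p$ to $0$ and at most doubles $q$. Averaging with the other does the reverse. Alternating the two operations gives a sequence that converges to a conjugacy.

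Two ideas in this argument are borrowed. The averaging step is a sequence version of \cite[Lemmas 5.4 and 5.5]{BSV}, which go back to \cite[Lemma 3.3]{Izumi}. Alternating between two actions is the idea of Evans-Kishimoto \cite{EK}, used for finite groups in \cite[Theorem 3.5]{Izumi} and \cite{Nawata}. What we add is the doubling estimate. Thanks to it, a single test sequence can be fixed at the outset, and the usual inductive choice of growing finite sets disappears.

For duality, \cite{BSV} constructs induced actions on sequence algebras, forms their crossed products, and develops a duality theory for arbitrary equivariantly sequentially split maps. Instead, we pass directly between the two kinds of splitting for a discrete quantum group action and its dual. The other half of the duality theorem, and the crossed product half of the permanence theorem, then follow from one lemma on stabilization. Apart from basic facts on quantum groups, the outside results we use are Takesaki-Takai duality and the non-equivariant permanence theorem of \cite{BS}. Both are also used in \cite{BSV}, and neither enters our proof of rigidity. No result of \cite{BSV} is assumed.

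Section~\ref{sec:prelim} fixes notation and states these outside results. Section~\ref{sec:rokhlin} treats permanence and duality. Section~\ref{sec:rigidity} proves rigidity, and can be read directly after Definition~\ref{def:rp}.


\section{Preliminaries}\label{sec:prelim}

Our conventions for quantum groups are those of \cite{NV,BSV}; in particular, quantum groups are second countable. Tensor products of \cstar-algebras are minimal, $\odot$ is the algebraic tensor product, $[\,\cdot\,]$ denotes closed linear span, and we use leg numbering. The smallest unitization of $A$ is $\tilde A$. An automorphism of $A$ is \emph{inner} if it is implemented by a unitary in $\tilde A$, and \emph{approximately inner} if it is a point-norm limit of inner ones. For $*$-homomorphisms $\phi_1,\phi_2:A\to B$ with $A$ separable, $\phi_1\ueo\phi_2$ means that $\ad(u_n)\phi_1\to\phi_2$ pointwise for some unitaries $u_n\in\tilde B$.

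\subsection{Quantum groups}

Throughout, $G$ is a compact quantum group and $H=C^\red(G)$, with comultiplication $\Delta$ and Haar state $h$. We write $\Gamma=\check G$ for the discrete dual; every discrete quantum group arises in this way. The algebras $C_0(\Gamma)=\bigoplus_s M_{d(s)}$ and $H=C^*_\red(\Gamma)$ act faithfully and nondegenerately on $\ell^2(\Gamma)\cong L^2(G)$, and $\IK$ denotes the compact operators on this space. The multiplicative unitary $W\in M(C_0(\Gamma)\otimes H)\subset M(\IK\otimes H)$ of $\Gamma$ satisfies
\begin{equation}\label{e:W}
\Delta(f)=W(f\otimes\eins)W^*\quad(f\in H),\qquad (\id\otimes\Delta)(W)=W_{12}W_{13}.
\end{equation}
If $H$ acts unitally by multipliers on a \cstar-algebra $D$, we also write $W$ for the resulting unitary in $M(\IK\otimes D)$.

One calls $G$ \emph{coexact} if $\Gamma$ is exact, which is equivalent to exactness of the \cstar-algebra $H$ \cite[1.28]{VV}. We assume this from now on.

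\subsection{Actions and crossed products}

An action of $G$ on $A$ is an injective $*$-homomorphism $\alpha:A\to H\otimes A$ with
\[
(\Delta\otimes\id)\alpha=(\id\otimes\alpha)\alpha,\qquad [(H\otimes\eins)\alpha(A)]=H\otimes A.
\]
The map $(h\otimes\id)\alpha$ is a conditional expectation onto the fixed point algebra $A^\alpha=\{a\in A\mid\alpha(a)=\eins\otimes a\}$.

An action $\gamma$ of $\Gamma$ on $B$ is defined analogously, and takes values in $\prod_s M_{d(s)}(B)\subset M(C_0(\Gamma)\otimes B)$. The reduced crossed product $C=\Gamma\ltimes_{\gamma,\red}B$ contains $B$, the algebra $H$ acts on it by multipliers, and $C=[HB]$. The action $\gamma$ and the dual action $\check\gamma$ of $G$ on $C$ satisfy
\begin{equation}\label{e:cp}
\gamma(b)=W^*(\eins\otimes b)W,\qquad \check\gamma(fb)=\Delta(f)(\eins\otimes b)\qquad(f\in H,\ b\in B).
\end{equation}
Since $(h\otimes\id)\check\gamma(fb)=h(f)b$, we have $C^{\check\gamma}=B$.

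Let $X\in M(H\otimes\IK)$ be the right regular representation of $G$. All we need to know about this unitary is that
\begin{equation}\label{e:X}
(\Delta\otimes\id)(X)=X_{13}X_{23},\qquad X(\eins\otimes e)=\eins\otimes e,
\end{equation}
where $e\in\IK$ is the rank one projection onto the Haar vector. The stabilization of a $G$-action $\alpha$ on $A$ is the action on $\IK\otimes A$ given by
\[
\alpha_\IK=\ad(X_{12}^*)\,\alpha',\qquad\text{where}\quad \alpha'(T\otimes a)=(\eins\otimes T\otimes\eins)\,\alpha(a)_{13}.
\]

\begin{theorem}[Takesaki-Takai duality; see \cite{BaSk} and {\cite[Chapter 9]{Timmermann}}]\label{thm:TT}
Let $\alpha$ be an action of $G$ on $A$, let $B=G\ltimes_{\alpha,\red}A$, and let $\gamma=\check\alpha$ be the dual action of $\Gamma$. There is a $G$-equivariant isomorphism
\[
(\Gamma\ltimes_{\gamma,\red}B,\check\gamma)\cong(\IK\otimes A,\alpha_\IK)
\]
whose restriction to $B$ is the canonical embedding $G\ltimes_{\alpha,\red}A\subset\IK\otimes A$.
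\end{theorem}

We will also use the algebra $M_\IK(\IK\otimes C)$ of those $m\in M(\IK\otimes C)$ for which $(\IK\otimes\eins)m$ and $m(\IK\otimes\eins)$ lie in $\IK\otimes C$. It contains $\prod_sM_{d(s)}(C)$ and is a bimodule over $M(\IK)\otimes\eins$. Any $*$-homomorphism $\rho:C\to D$, applied to matrix entries, gives a $*$-homomorphism and bimodule map $\id\otimes\rho:M_\IK(\IK\otimes C)\to M_\IK(\IK\otimes D)$; see \cite[Appendix A]{EKQR}.

\subsection{Sequence algebras}

Let $A_\infty=\ell^\infty(A)/c_0(A)$, which contains $A$ as the constant sequences. Multipliers of $A$ act termwise on $A_\infty$. A $*$-homomorphism $\pi:A\to B$ induces $\pi_\infty:A_\infty\to B_\infty$, which is isometric if $\pi$ is. For exact $D$, the rule $d\otimes[(a_n)_n]\mapsto[(d\otimes a_n)_n]$ embeds $D\otimes A_\infty$ into $(D\otimes A)_\infty$. We use this for $D=H$ and $D=\IK$.

Given actions $\alpha$ on $A$ and $\beta$ on $B$, a $*$-homomorphism $\psi:B\to A_\infty$ is \emph{equivariant} if $\alpha_\infty\psi=(\id\otimes\psi)\beta$. For $G$-actions this is an identity in $(H\otimes A)_\infty$. For $\Gamma$-actions it is read in each block $M_{d(s)}(A_\infty)$.

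A $*$-homomorphism $\iota:A\to B$ is \emph{sequentially split} if there is a $*$-homomorphism $\psi:B\to A_\infty$ with $\psi\iota(a)=a$ for all $a\in A$. If $\iota$ is equivariant and $\psi$ can be chosen equivariant, then $\iota$ is \emph{equivariantly sequentially split}.

\begin{theorem}[{\cite[Section 2]{BS}}]\label{thm:BS}
Let $A\to B$ be a sequentially split $*$-homomorphism of separable \cstar-algebras. Each of the following passes from $B$ to $A$: simplicity; nuclearity together with the UCT; finite nuclear dimension; finite decomposition rank; absorption of a given strongly self-absorbing \cstar-algebra.
\end{theorem}


\section{Permanence and duality}\label{sec:rokhlin}

\subsection{Rokhlin maps}

\begin{defi}[cf.\ {\cite[Definition 4.1]{BSV}}]\label{def:rp}
A \emph{Rokhlin map} for a $G$-action $\alpha$ on $A$ is a $*$-homomorphism $\psi:H\otimes A\to A_\infty$ such that
\begin{equation}\label{e:rp}
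\psi\alpha(a)=a\quad(a\in A),\qquad \alpha_\infty\psi=(\id\otimes\psi)(\Delta\otimes\id).
\end{equation}
The action has the \emph{spatial Rokhlin property} if it admits a Rokhlin map.
\end{defi}

\begin{rem}[cf.\ {\cite[Lemma 1.24]{BSV}}]
The original definition asks that the embedding $a\mapsto\eins\boxtimes a$ into the braided tensor product $H\boxtimes A$ be equivariantly sequentially split. Let us check that this is the same condition. Let $W_G$ be the multiplicative unitary of $G$, so that $\Delta(f)=W_G^*(\eins\otimes f)W_G$, and let $\hat W=\Sigma W_G^*\Sigma$, with $\Sigma$ the flip. Then $H\boxtimes A$ is the closed span of the products of
\[
f\boxtimes\eins=\hat W_{12}^*(\eins\otimes f\otimes\eins)\hat W_{12}\qquad\text{and}\qquad\eins\boxtimes a=\alpha(a)_{13},
\]
and its action is determined by equivariance of these two embeddings. Conjugation by $(\Sigma\hat W)_{12}=(W_G^*\Sigma)_{12}$ sends these elements to $f\otimes\eins\otimes\eins$ and $(\Delta\otimes\id)\alpha(a)=(\id\otimes\alpha)\alpha(a)$. As $\id\otimes\alpha$ is injective, we obtain an isomorphism $H\boxtimes A\cong H\otimes A$ with $f\boxtimes\eins\mapsto f\otimes\eins$ and $\eins\boxtimes a\mapsto\alpha(a)$. It carries the action to $\Delta\otimes\id$, so equivariant splittings correspond to Rokhlin maps.
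\end{rem}

\begin{lemma}\label{lem:basic}
Let $\psi$ be a Rokhlin map for $\alpha$.
\begin{itemize}
\item[a)] For $m,m'\in M(A)$ and $y\in H\otimes A$, we have $\psi(\alpha(m)y\alpha(m'))=m\psi(y)m'$.
\item[b)] The formula $a\mapsto\psi(\eins\otimes a)$ defines a $*$-homomorphism $A\to(A^\alpha)_\infty$ that fixes $A^\alpha$ pointwise.
\end{itemize}
\end{lemma}
\begin{proof}
a) The elements $y=\alpha(a)z$, with $a\in A$ and $z\in H\otimes A$, span a dense subspace. For these, $\psi(\alpha(m)y)=ma\psi(z)=m\psi(y)$. Take adjoints for the other side.

b) Let $(x_n)_n$ represent $\psi(\eins\otimes a)$. By \eqref{e:rp} we have $\|\alpha(x_n)-\eins\otimes x_n\|\to0$. Hence the elements $(h\otimes\id)\alpha(x_n)\in A^\alpha$ also represent $\psi(\eins\otimes a)$. If $a\in A^\alpha$, then $\psi(\eins\otimes a)=\psi\alpha(a)=a$.
\end{proof}

Related stability statements appear in \cite[Proposition 3.7]{BSV} and, for classical groups, in \cite[Proposition 3.9]{Gardella}.

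\begin{lemma}\label{lem:stable}
A $G$-action $\alpha$ has the spatial Rokhlin property if and only if $\alpha_\IK$ does.
\end{lemma}
\begin{proof}
Let $\psi$ be a Rokhlin map for $\alpha$. Tensoring it with the identity of $\IK$ gives a Rokhlin map $\psi':H\otimes\IK\otimes A\to\IK\otimes A_\infty\subset(\IK\otimes A)_\infty$ for $\alpha'$. Put $\psi_\IK=\psi'\ad(X_{12})$. Then $\psi_\IK\alpha_\IK=\psi'\alpha'$ is the canonical inclusion. The map $\id\otimes\psi'$ on $H\otimes H\otimes\IK\otimes A$ acts as the identity on the first and third legs, so \eqref{e:X} gives
\begin{align*}
(\alpha_\IK)_\infty\psi_\IK
&=\ad(X_{12}^*)(\id\otimes\psi')\ad(X_{13}X_{23})(\Delta\otimes\id)\\
&=(\id\otimes\psi')\ad(X_{23})(\Delta\otimes\id)=(\id\otimes\psi_\IK)(\Delta\otimes\id).
\end{align*}

Conversely, by \eqref{e:X} the projection $e\otimes\eins\in M(\IK\otimes A)$ is fixed by $\alpha_\IK$, and $\alpha_\IK$ restricts to $\alpha$ on the corner $e\otimes A\cong A$. By Lemma~\ref{lem:basic}~a), a Rokhlin map for $\alpha_\IK$ sends $H\otimes e\otimes A$ into $(e\otimes A)_\infty$. This restriction is a Rokhlin map for $\alpha$.
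\end{proof}

\begin{theorem}[cf.\ {\cite[Theorem 4.6]{BSV}}]\label{thm:permanence}
Let $\alpha$ be an action of a coexact compact quantum group $G$ on a separable \cstar-algebra $A$ with the spatial Rokhlin property. Then the embeddings $A^\alpha\subset A$ and $G\ltimes_{\alpha,\red}A\subset\IK\otimes A$ are sequentially split. Each property listed in Theorem~\ref{thm:BS} passes from $A$ to $A^\alpha$ and to $G\ltimes_{\alpha,\red}A$.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:basic}~b) splits the first embedding. By Theorem~\ref{thm:TT} and the identity $C^{\check\gamma}=B$, the second is the inclusion of the fixed point algebra of $\alpha_\IK$. So it is split for the same reason, by Lemma~\ref{lem:stable}. The listed properties pass from $A$ to $\IK\otimes A$, and Theorem~\ref{thm:BS} applies.
\end{proof}

\subsection{Duality}

Let $\gamma$ be an action of $\Gamma$ on $B$, and let $C=\Gamma\ltimes_{\gamma,\red}B$.

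\begin{defi}[{\cite[Definition 4.7]{BSV}}]
The action $\gamma$ is \emph{spatially approximately representable} if the inclusion $B\subset C$ is equivariantly sequentially split, where $C$ carries the inner action $x\mapsto W^*(\eins\otimes x)W$.
\end{defi}

By \eqref{e:cp}, this asks for a $*$-homomorphism $\rho:C\to B_\infty\subset C_\infty$ that fixes $B$ pointwise and satisfies
\begin{equation}\label{e:ar}
W^*(\eins\otimes\rho(x))W=(\id\otimes\rho)\big(W^*(\eins\otimes x)W\big)\qquad(x\in C).
\end{equation}
The conjugation by $W$ in the next proof is Fell's absorption trick, which also underlies \cite[Proposition 4.11]{BSV}.

\begin{prop}\label{prop:dual}
The action $\gamma$ is spatially approximately representable if and only if $\check\gamma$ has the spatial Rokhlin property.
\end{prop}
\begin{proof}
Let $\psi$ be a Rokhlin map for $\check\gamma$, and put $\rho(x)=\psi(\eins\otimes x)$. By Lemma~\ref{lem:basic}~b), $\rho$ maps $C$ into $B_\infty$ and fixes $B$. The blocks of $W$ are matrices over $H$, and $\check\gamma$ acts as $\Delta$ on $H$. So Lemma~\ref{lem:basic}~a) and \eqref{e:W} give, block by block,
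\[
W^*(\eins\otimes\rho(x))W=(\id\otimes\psi)\big(W_{13}^*W_{12}^*(\eins\otimes\eins\otimes x)W_{12}W_{13}\big).
\]
As $W_{12}$ commutes with $\eins\otimes\eins\otimes x$, this is \eqref{e:ar}.

Conversely, let $\rho$ be given. The elements $y=\Delta(f)(\eins\otimes x)$, with $f\in H$ and $x\in C$, span a dense subspace of $H\otimes C$, because $[\Delta(H)(\eins\otimes H)]=H\otimes H$. By \eqref{e:W},
\[
W^*yW=(f\otimes\eins)\,W^*(\eins\otimes x)W\in M_\IK(\IK\otimes C).
\]
We may therefore define a $*$-homomorphism
\[
\Psi=\ad(W)(\id\otimes\rho)\ad(W^*):H\otimes C\to M(\IK\otimes C_\infty),
\]
and \eqref{e:ar} gives
\[
\Psi(y)=W(f\otimes\eins)W^*(\eins\otimes\rho(x))=\Delta(f)(\eins\otimes\rho(x)).
\]
Thus $\Psi$ takes values in $H\otimes C_\infty\subset(H\otimes C)_\infty$. Since $\rho(x)\in B_\infty$, the right hand side equals $\check\gamma_\infty(f\rho(x))$ by \eqref{e:cp}. As $\check\gamma_\infty$ is isometric, $\psi=\check\gamma_\infty^{-1}\Psi$ is a well-defined $*$-homomorphism $H\otimes C\to C_\infty$, with
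\[
\psi\big(\Delta(f)(\eins\otimes x)\big)=f\rho(x).
\]
In particular $\psi\check\gamma(fb)=fb$ for $b\in B$. Finally, coassociativity gives
\begin{align*}
(\id\otimes\psi)(\Delta\otimes\id)(y)
&=(\id\otimes\psi)\big((\id\otimes\Delta)(\Delta(f))\,(\eins\otimes\eins\otimes x)\big)\\
&=\Delta(f)(\eins\otimes\rho(x))=\check\gamma_\infty\psi(y).
\end{align*}
Hence $\psi$ is a Rokhlin map.
\end{proof}

\begin{theorem}[cf.\ {\cite[Theorem 4.12]{BSV}}]\label{thm:duality}
An action of an exact discrete quantum group is spatially approximately representable if and only if its dual action has the spatial Rokhlin property. An action of a coexact compact quantum group has the spatial Rokhlin property if and only if its dual action is spatially approximately representable.
\end{theorem}
\begin{proof}
The first statement is Proposition~\ref{prop:dual}. Applied to $\gamma=\check\alpha$ and combined with Theorem~\ref{thm:TT}, it shows that $\check\alpha$ is spatially approximately representable if and only if $\alpha_\IK$ has the spatial Rokhlin property. Now use Lemma~\ref{lem:stable}.
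\end{proof}


\section{Rigidity}\label{sec:rigidity}

Let $\alpha,\beta:A\to H\otimes A$ be two $G$-actions on a separable \cstar-algebra. For $\theta\in\Aut(A)$ and $x\in A$, put
\[
\delta_\theta(x)=\|\beta\theta(x)-(\id\otimes\theta)\alpha(x)\|.
\]
This is a seminorm in $x$, bounded by $2\|x\|$. It vanishes identically if and only if $\theta:(A,\alpha)\to(A,\beta)$ is equivariant.

\begin{lemma}[cf.\ {\cite[Lemma 3.3]{Izumi}} and {\cite[Lemma 5.5]{BSV}}]\label{lem:average}
Suppose that $\alpha\ueo\beta$ and that $\beta$ has the spatial Rokhlin property. For every inner automorphism $\theta$ there are inner automorphisms $\sigma_n$ such that, for all $x\in A$,
\[
\lim_{n\to\infty}\delta_{\sigma_n}(x)=0,\qquad\limsup_{n\to\infty}\|\sigma_n(x)-\theta(x)\|\leq\delta_\theta(x).
\]
\end{lemma}
\begin{proof}
Let $\psi$ be a Rokhlin map for $\beta$, and put $\lambda=(\id\otimes\theta)\alpha$ and $\phi=\psi\lambda:A\to A_\infty$. Since $(\Delta\otimes\id)\lambda=(\id\otimes\lambda)\alpha$, the two identities in \eqref{e:rp} give
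\[
\beta_\infty\phi=(\id\otimes\phi)\alpha,\qquad\|\phi(x)-\theta(x)\|=\|\psi(\lambda(x)-\beta\theta(x))\|\leq\delta_\theta(x).
\]
These are the two assertions, provided that $\phi(x)=[(\sigma_n(x))_n]$ for some inner automorphisms $\sigma_n$.

We obtain the $\sigma_n$ by a diagonal argument. Let $(x_j)_j$ be dense in $A$, and let $(y_{j,n})_n$ represent $\phi(x_j)$. Since $\lambda\ueo\alpha\ueo\beta$, there are unitaries $w_m\in(H\otimes A)^\sim$ with $\|w_m\beta(x_j)w_m^*-\lambda(x_j)\|<1/m$ for $j\leq m$. Extend $\psi$ to a unital map $(H\otimes A)^\sim\to(\tilde A)_\infty$, and represent $\psi(w_m)$ by unitaries $v_{m,n}\in\tilde A$. Applying $\psi$ to the last inequality, we find $N_1<N_2<\cdots$ with
\[
\|v_{m,n}x_jv_{m,n}^*-y_{j,n}\|<1/m\qquad(j\leq m,\ n\geq N_m).
\]
Take $\sigma_n=\ad(v_{m,n})$ for $N_m\leq n<N_{m+1}$, and $\sigma_n=\id$ for $n<N_1$.
\end{proof}

We can now prove the main theorem.

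\begin{theorem}[cf.\ {\cite[Theorem 5.10]{BSV}}]\label{thm:rigidity}
Let $\alpha$ and $\beta$ be actions of a coexact compact quantum group on a separable \cstar-algebra $A$, both with the spatial Rokhlin property. Then $\alpha\ueo\beta$ if and only if there is an approximately inner automorphism $\theta$ of $A$ with $\beta\theta=(\id\otimes\theta)\alpha$.
\end{theorem}
\begin{proof}
If $\theta$ exists, then $\beta\ueo\beta\theta=(\id\otimes\theta)\alpha\ueo\alpha$.

Assume $\alpha\ueo\beta$. Fix a sequence $a_k\to0$ in $A$ with dense linear span. For $\sigma,\theta\in\Aut(A)$, put $d(\sigma,\theta)=\sup_k\|\sigma(a_k)-\theta(a_k)\|$ and
\[
p(\theta)=\sup_k\delta_\theta(a_k),\qquad q(\theta)=\sup_k\delta_\theta(\theta^{-1}(a_k)).
\]
We claim that for every inner $\theta$ and every $\eta>0$ there is an inner $\sigma$ with
\begin{gather}
d(\sigma,\theta)<p(\theta)+\eta,\qquad d(\sigma^{-1},\theta^{-1})<q(\theta)+\eta,\label{e:move}\\
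p(\sigma)<\eta,\qquad q(\sigma)<2q(\theta)+\eta.\label{e:forth}
\end{gather}
Take $\sigma_n$ from Lemma~\ref{lem:average}. For $x=\theta^{-1}(a_k)$ we have
\begin{align*}
\|\sigma_n^{-1}(a_k)-\theta^{-1}(a_k)\|&=\|\theta(x)-\sigma_n(x)\|,\\
\delta_{\sigma_n}(\sigma_n^{-1}(a_k))&\leq\delta_{\sigma_n}(x)+2\|\theta(x)-\sigma_n(x)\|.
\end{align*}
As $n\to\infty$, the upper limits are at most $q(\theta)$ and $2q(\theta)$, respectively. The lemma also gives $\limsup_n\|\sigma_n(a_k)-\theta(a_k)\|\leq p(\theta)$ and $\delta_{\sigma_n}(a_k)\to0$. All four quantities are bounded by $2\|a_k\|$, so only finitely many $k$ matter. Thus $\sigma=\sigma_n$ satisfies the claim for large $n$.

Next, observe that
\[
\delta_\theta(\theta^{-1}(x))=\|\alpha\theta^{-1}(x)-(\id\otimes\theta^{-1})\beta(x)\|\qquad(x\in A).
\]
So exchanging $\alpha$ with $\beta$ and inverting all automorphisms exchanges $p$ with $q$. Since $\alpha$ also has the spatial Rokhlin property, the claim remains true with \eqref{e:forth} replaced by
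\begin{equation}\label{e:back}
q(\sigma)<\eta,\qquad p(\sigma)<2p(\theta)+\eta.
\end{equation}

Fix $\eps>0$ and let $\eps_n=2^{-n}\eps$. Starting from $\theta_0=\id$, obtain $\theta_n$ from $\theta_{n-1}$ by the claim with $\eta=\eps_n$, using \eqref{e:forth} for odd $n$ and \eqref{e:back} for even $n$. For $n\geq2$, one of $p(\theta_n)$ and $q(\theta_n)$ is less than $\eps_n$, and the other is less than $2\eps_{n-1}+\eps_n=5\eps_n$. By \eqref{e:move},
\[
d(\theta_{n+1},\theta_n)<6\eps_n,\qquad d(\theta_{n+1}^{-1},\theta_n^{-1})<6\eps_n\qquad(n\geq2).
\]
Hence the isometries $\theta_n$ and $\theta_n^{-1}$ converge pointwise on $A$, and their limits are mutually inverse $*$-homomorphisms. The automorphism $\theta=\lim_n\theta_n$ is approximately inner. It is equivariant because $\delta_\theta(a_k)=\lim_n\delta_{\theta_n}(a_k)=0$ for all $k$.
\end{proof}

\begin{rem}
The proof also controls the conjugacy. Since $p(\theta_1)<\eps_1$, summing \eqref{e:move} gives $d(\theta,\id)\leq p(\id)+7\eps$. Given a finite set $F\subset A$, let $(a_k)_k$ begin with $F$ and continue with elements of norm at most $\eps/2$. Then
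\[
\max_{a\in F}\|\theta(a)-a\|\leq\max_{a\in F}\|\alpha(a)-\beta(a)\|+8\eps.
\]
\end{rem}

\begin{rem}
That rigidity does not require coexactness is due to \cite[Theorem 5.12]{GKL}. The proof above shows this too, if Definition~\ref{def:rp} is read as follows. For arbitrary $G$ there is still a natural map $H\odot A_\infty\to(H\otimes A)_\infty$, so we may impose the second identity of \eqref{e:rp} on those $y$ with $(\Delta\otimes\id)(y)\in H\odot(H\otimes A)$. Such $y$ are dense, so nothing changes for coexact $G$. In Lemma~\ref{lem:average}, $\lambda(x)$ is such an element whenever $\alpha(x)\in H\odot A$, and these $x$ are dense in $A$ by \cite{Podles}. Thus $\delta_{\sigma_n}\to0$ on a dense set, and hence everywhere. The rest of the argument is unchanged.
\end{rem}


\begin{thebibliography}{99}

\bibitem{AL} Anshu, H.~H.~Lee: Duality of finite-dimensional Hopf \cstar-algebra actions via inclusions. arXiv:2611.33996 (2026).

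\bibitem{BaSk} S.~Baaj, G.~Skandalis: Unitaires multiplicatifs et dualit\'e pour les produits crois\'es de \cstar-alg\`ebres. Ann. Sci. \'Ecole Norm. Sup. (4) 26 (1993).

\bibitem{BS} S.~Barlak, G.~Szab\'o: Sequentially split $*$-homomorphisms between \cstar-algebras. Internat. J. Math. 27 (2016). arXiv:1510.04555.

\bibitem{BSV} S.~Barlak, G.~Szab\'o, C.~Voigt: The spatial Rokhlin property for actions of compact quantum groups. J. Funct. Anal. 272 (2017). arXiv:1605.08600.

\bibitem{EKQR} S.~Echterhoff, S.~Kaliszewski, J.~Quigg, I.~Raeburn: A categorical approach to imprimitivity theorems for \cstar-dynamical systems. Mem. Amer. Math. Soc. 180 (2006).

\bibitem{EK} D.~E.~Evans, A.~Kishimoto: Trace scaling automorphisms of certain stable AF algebras. Hokkaido Math. J. 26 (1997).

\bibitem{Gardella} E.~Gardella: Compact group actions with the Rokhlin property. Trans. Amer. Math. Soc. 371 (2019). arXiv:1802.01462.

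\bibitem{GKL} E.~Gardella, M.~Kalantar, M.~Lupini: Rokhlin dimension for compact quantum group actions. arXiv:1703.10999 (2017).

\bibitem{GS} E.~Gardella, L.~Santiago: Equivariant $*$-homomorphisms, Rokhlin constraints and equivariant UHF-absorption. J. Funct. Anal. 270 (2016). arXiv:1501.05560.

\bibitem{GPS} S.~Gir\'on Pacheco, G.~Szab\'o: Classification of anomalous actions of finite groups with the Rokhlin property. arXiv:2608.09517 (2026).

\bibitem{HW} I.~Hirshberg, W.~Winter: Rokhlin actions and self-absorbing \cstar-algebras. Pacific J. Math. 233 (2007).

\bibitem{Izumi} M.~Izumi: Finite group actions on \cstar-algebras with the Rohlin property I. Duke Math. J. 122 (2004).

\bibitem{KT} K.~Kodaka, T.~Teruya: The Rohlin property for coactions of finite dimensional \cstar-Hopf algebras on unital \cstar-algebras. J. Operator Theory 74 (2015).

\bibitem{Nawata} N.~Nawata: Finite group actions on certain stably projectionless \cstar-algebras with the Rohlin property. Trans. Amer. Math. Soc. 368 (2016). arXiv:1308.0429.

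\bibitem{NV} R.~Nest, C.~Voigt: Equivariant Poincar\'e duality for quantum group actions. J. Funct. Anal. 258 (2010).

\bibitem{Podles} P.~Podle\'s: Symmetries of quantum spaces. Subgroups and quotient spaces of quantum $SU(2)$ and $SO(3)$ groups. Comm. Math. Phys. 170 (1995).

\bibitem{Timmermann} T.~Timmermann: An invitation to quantum groups and duality. European Mathematical Society, Z\"urich (2008).

\bibitem{VV} S.~Vaes, R.~Vergnioux: The boundary of universal discrete quantum groups, exactness, and factoriality. Duke Math. J. 140 (2007).

\end{thebibliography}

\end{document}
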